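# A Short Proof of the Parameterized Intractability of Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Courcelle's theorem, model checking for monadic second-order logic ($\mathrm{MSO}_2$) is fixed-parameter tractable on classes of bounded tree-width. Kreutzer proved a converse for classes that are closed under colourings and contain constructible witnesses of tree-width above $\log^{84} n$. We give a short, self-contained proof of this converse. The reduction is deterministic, and its only graph-theoretic tool is Menger's theorem. It lowers the exponent from 84 to 5 and needs no quantification over edge sets.

## 1. Introduction

Every property definable in $\mathrm{MSO}_2$ can be decided in linear time on graphs of bounded tree-width [Cou90]. Kreutzer [Kre12] showed that, for coloured graphs, this cannot be extended to poly-logarithmic tree-width under standard complexity assumptions. The purpose of this paper is to give an elementary proof of his theorem.

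Throughout, $\sigma$ is a signature of arity at most two that contains binary symbols $R_1,R_2$ and unary symbols $P_1,P_2$.

**Definition 1.1.** The *Gaifman graph* of a $\sigma$-structure joins two distinct elements if they occur together in some tuple of a relation. The tree-width of a structure is that of its Gaifman graph. A class $\mathcal C$ is *closed under colourings* if membership in $\mathcal C$ depends only on the isomorphism type of the Gaifman graph.

**Definition 1.2.** Let $c>0$ and let $p$ be a polynomial. The tree-width of $\mathcal C$ is *$(\log^c,p)$-unbounded* if for every $n$ there is a witness $\mathfrak A_n\in\mathcal C$ such that

1. $n\le \operatorname{tw}(\mathfrak A_n)\le p(n)$ and $\operatorname{tw}(\mathfrak A_n)>\log^c|\mathfrak A_n|$, and
2. $\mathfrak A_n$ can be computed from $n$ in time polynomial in its size.

It is *poly-logarithmically unbounded* if this holds for pairs $(c,p)$ with $c/\deg p$ arbitrarily large.

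**Theorem 1.3.** *Let $\mathcal C$ be a class of $\sigma$-structures closed under colourings, and suppose that $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP.*

1. *If the tree-width of $\mathcal C$ is poly-logarithmically unbounded, then every problem in the polynomial-time hierarchy can be solved in time $2^{O(\ell^\delta)}$ for every $\delta>0$, where $\ell$ is the input length.*
2. *If it is $(\log^c,p)$-unbounded, where $p$ has degree $d$ and $c>5d$, then SAT can be solved in the sub-exponential time $2^{O(\ell^{5d/c})}$.*

This is Theorem 1.3 of [Kre12], with $5d$ in place of $84d$.

Definition 1.2 states the hypotheses as the proof in [Kre12] uses them. It differs from the printed definition in two places.

- The printed bound on the construction time is $2^{n^\epsilon}$ for some $\epsilon<1$, which is then explained as time polynomial in the size of the witness. We follow the explanation. The original proof relies on it too, since it takes $n$ of order $\ell^{84}$, and $2^{\ell^{84\epsilon}}$ need not be sub-exponential.
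- The printed definition of poly-logarithmic unboundedness does not restrict $\deg p$ in terms of $c$. The original proof needs $c/\deg p$ to be large in order to bound the size of the witnesses.

Our argument covers every case that the original argument covers. Neither establishes the theorem from the printed wording alone. Remark 7.2 records what we obtain under that wording.

**Related work.** The proof in [Kre12] computes a bramble and adapts the grid-like minors of Reed and Wood [RW12], using a theorem that forces topological cliques in dense graphs. It then defines ordered cliques and grids in two kinds of pseudo-wall, and simulates a Turing machine on the grids. Kreutzer and Tazari obtain the exponent 24 using webs and an algorithmic local lemma [KT10a], and also treat classes closed under subgraphs [KT10b]. Ganian et al. [GHL+14] shorten the logical part by interpreting an input graph directly. They use the Reed–Wood theorem as a black box and obtain non-uniform algorithms. One can also start from the polynomial grid theorem [CC16, Haj26], as in [ABS16], but that is a much deeper result, and the cited algorithms are randomised.

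We use none of these results, but we borrow several ideas.

- Lemma 5.3 finds what [KT10a] calls a weak web. Its proof is a lighter form of the argument in [KT10a, Lemma 3.16] and [DJGT99]. It maintains separate connected sets around a shrinking region, as in [AST90].
- The distinction between sparsely and densely intersecting families of paths is due to [RW12]. Greedy selection in the sparse case also appears in [Kre12].
- Our dense case is the standard dependent random choice argument [AKS03, FS11].
- Interpreting the input directly follows [GHL+14].

The simplification comes from never constructing a clique minor or a grid. Both cases produce the same object, a *wiring* of the input graph, and one short interpretation reads it.

**Organisation.** Sections 2 and 3 fix notation and the hard problems we use. Section 4 outlines the proof, Sections 5 to 7 carry it out, and Section 8 concludes.

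## 2. Preliminaries

Graphs are finite and simple, and *disjoint* means vertex-disjoint. A vertex set is *connected* if it induces a non-empty connected subgraph. We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. All algorithms are deterministic.

A *tree-decomposition* of $G$ assigns a bag of vertices to each node of a tree. Every edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. The *tree-width* $\operatorname{tw}(G)$ is the least $w$ for which there is a tree-decomposition with bags of size at most $w+1$.

An *$A$–$B$ path* meets $A$ exactly in its first vertex and $B$ exactly in its last. A *separation* of a graph $F$ is a pair $(X,Y)$ with $X\cup Y=V(F)$ and no edge between $X\setminus Y$ and $Y\setminus X$. We use the max-flow form of Menger's theorem.

**Theorem 2.1 (Menger).** *Given $F$ and possibly empty sets $A,B\subseteq V(F)$, one can compute in polynomial time a maximum family of disjoint $A$–$B$ paths and a separation $(X,Y)$ with $A\subseteq X$ and $B\subseteq Y$, such that $X\cap Y$ consists of exactly one vertex from each path.*

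## 3. Monadic Second-Order Logic and Its Complexity

MSO extends first-order logic by quantification over sets of elements. $\mathrm{MSO}_2$ also allows sets of edges, so every MSO sentence can be read as an $\mathrm{MSO}_2$ sentence. The problem $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ asks whether a given $\mathfrak A\in\mathcal C$ satisfies a given sentence. If it is in XP, and in particular if it is fixed-parameter tractable, then each fixed sentence can be evaluated on $\mathcal C$ in polynomial time.

For odd $r$, the problem $\Sigma_r$-SAT asks whether a quantified Boolean formula
$$\Phi=\exists \bar x_1\forall \bar x_2\cdots\exists \bar x_r\,\theta$$
is true. Thus $\Sigma_1$-SAT is SAT. Every problem in the polynomial-time hierarchy has a polynomial-time many-one reduction to $\Sigma_r$-SAT for some odd $r$ [Sto76, Wra76].

We measure $\Phi$ by its number $\ell$ of symbols. We may assume that $\theta$ is in conjunctive normal form: introducing a variable in the last block for each subformula increases $\ell$ by only a constant factor. The following encoding is folklore.

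**Lemma 3.1.** *For every odd $r$ there is an MSO sentence $\psi_r$ about graphs with the following property. From an instance $\Phi$ of $\Sigma_r$-SAT one can compute in polynomial time a graph $H$ with $O(\ell)$ vertices and edges such that $\Phi$ is true if and only if $H\models\psi_r$.*

*Proof.* Take a vertex for each clause, and two adjacent vertices $x,\neg x$ for each variable $x$. Join each clause to its literals. Attach $j$ new leaves to each literal of block $j$, and $r+1$ new leaves to each clause.

The new leaves are the only vertices of degree one. Say that a vertex has *type $j$* if it has exactly $j$ neighbours of degree one. For $1\le j\le r$, the assignments to block $j$ correspond to the sets $Z_j$ of type-$j$ vertices that contain exactly one end of each edge between type-$j$ vertices. This condition is first-order.

The sentence $\psi_r$ quantifies over such sets $Z_1,\dots,Z_r$ with the quantifiers of $\Phi$. It then states that every vertex of type $r+1$ has a neighbour in $Z_1\cup\dots\cup Z_r$. ∎

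## 4. A High Level Description of the Proof

We draw the graph $H$ of Lemma 3.1 inside a witness $G$ of large tree-width. Vertices of $H$ become disjoint connected sets, called hubs, and edges become disjoint paths, called wires. Wires may run through any hubs, because colours allow a formula to follow a wire to its ends.

To find the drawing, we first obtain candidate hubs with many disjoint paths between any two of them. If these families of paths intersect rarely, we choose the wires greedily. If two families intersect often, we take the hubs from one family and the wires from the other.

## 5. Wirings in Graphs

**Definition 5.1.** A *wiring* of a graph $H$ in a graph $G$ consists of pairwise disjoint connected sets $A_x\subseteq V(G)$ for $x\in V(H)$, the *hubs*, and pairwise disjoint paths $W_e$ in $G$ for $e\in E(H)$, the *wires*. Each wire $W_{xy}$ must have one end in $A_x$ and the other in $A_y$.

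This section proves the following.

**Theorem 5.2.** *Let $m\ge2$. Given a graph $H$ with at most $m$ vertices and at most $m$ edges, and a graph $G$ with $\operatorname{tw}(G)\ge 2m^5$, one can compute a wiring of $H$ in $G$ in polynomial time.*

We begin with the candidate hubs.

**Lemma 5.3.** *Given $m\ge2$, $k\ge1$ and a graph $G$ with $\operatorname{tw}(G)\ge(m+1)k$, one can compute in polynomial time disjoint connected sets $A_1,\dots,A_m$ such that $G$ contains $k$ disjoint $A_i$–$A_j$ paths for all $i\ne j$.*

*Proof.* A *state* $(C;A_1,\dots,A_m)$ consists of pairwise disjoint vertex sets such that

- each $A_i$ is connected or empty;
- $N(C)\subseteq A_1\cup\dots\cup A_m$;
- $|N(C)\cap A_i|\le k$ for all $i$, with strict inequality for at least one $i$.

We run the following recursive procedure on the state $(V(G);\emptyset,\dots,\emptyset)$. A call with $C=\emptyset$ returns at once. Any other call performs three steps.

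*Grow.* Choose $h$ with $|N(C)\cap A_h|<k$. If some $v\in C$ has a neighbour in $A_h$, add $v$ to $A_h$. Otherwise choose any $v\in C$ and replace $A_h$ by $\{v\}$. Put $D=C\setminus\{v\}$. As $N(D)\subseteq N(C)\cup\{v\}$, the sets $A_1,\dots,A_m$ now cover $N(D)$, and each contains at most $k$ of its vertices.

*Test.* If every two of the sets are joined by $k$ disjoint paths in $G$, output them and halt the whole algorithm. Otherwise fix a pair $A_i,A_j$ that fails. Apply Theorem 2.1 to this pair in $G[A_i\cup D\cup A_j]$. We obtain a family of paths and a separation $(X,Y)$ with $A_i\subseteq X$ and $A_j\subseteq Y$, where $S=X\cap Y$ has fewer than $k$ vertices.

*Split.* Put $D_1=D\setminus X$ and $D_2=D\setminus Y$. These sets partition $D\setminus S$ and have no edge between them, so
$$N(D_1)\cup N(D_2)\subseteq N(D)\cup(S\cap D).\tag{1}$$

For each $z\in S\cap D$, take the path of the family through $z$ and add its segment from $A_i$ to $z$ to $A_i$. Call the resulting set $A_i'$. These segments avoid $A_j$. They meet $S$ only in their last vertex, so they lie in $X$. Hence $A_i'$ is connected or empty, and
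$$A_i\cup(S\cap D)\ \subseteq\ A_i'\ \subseteq\ X\cap(A_i\cup D).$$
In particular, $A_i'$ is disjoint from $D_1$ and from the other $m-1$ sets. Since $D_1\subseteq Y\setminus X$, we have $N(D_1)\cap A_i'\subseteq S$, so this intersection has fewer than $k$ vertices. Together with (1), this shows that
$$(D_1;A_1,\dots,A_i',\dots,A_m)$$
is a state. Symmetrically, enlarging $A_j$ instead of $A_i$ gives a state for $D_2$. Recurse on both states.

The sets $D_1,D_2$ are disjoint subsets of $C\setminus\{v\}$, so different calls choose different vertices $v$. Thus at most $|V(G)|$ calls have $C\neq\emptyset$, and the running time is polynomial.

Suppose that no output is produced. We show by induction on $|C|$ that, for every call, $G[C\cup N(C)]$ has a tree-decomposition with bags of size less than $(m+1)k$, one of which contains $N(C)$. This is trivial for $C=\emptyset$. Otherwise consider
$$B=N(C)\cup\{v\}\cup(S\cap D),\qquad |B|\le(mk-1)+1+(k-1).$$
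The sets $B,D_1,D_2$ partition $C\cup N(C)$, and $B$ contains $N(D_1)$ and $N(D_2)$ by (1). For $t=1,2$, take the decomposition for $D_t$ and attach its bag containing $N(D_t)$ to a new bag $B$. This gives the required decomposition.

For the initial call we obtain $\operatorname{tw}(G)<(m+1)k$, a contradiction. ∎

*Proof of Theorem 5.2.* Assume $V(H)\subseteq\{1,\dots,m\}$, and put $s=m^3$ and $k=ms$. Since $(m+1)k\le2m^5$, Lemma 5.3 yields sets $A_1,\dots,A_m$. For each edge $e=xy$ of $H$, compute a family $\mathcal P_e$ of exactly $k$ disjoint $A_x$–$A_y$ paths. For edges $e\ne f$, call a path in $\mathcal P_e$ *heavy for $f$* if it meets at least $s$ paths of $\mathcal P_f$.

*Sparse case: for all $e\neq f$, fewer than $s$ paths of $\mathcal P_e$ are heavy for $f$.*

Use the sets $A_x$ as hubs, and process the edges of $H$ in any order. For each edge $e$, choose a wire $W_e\in\mathcal P_e$ that avoids all earlier wires and is not heavy for any later edge.

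Each earlier edge rules out fewer than $s$ paths of $\mathcal P_e$, because its wire is not heavy for $e$. Each later edge rules out fewer than $s$ paths, by the case assumption. In total, fewer than $ms=k$ paths are ruled out, so a choice is always available.

*Dense case: for some $e\ne f$, there is a set $\mathcal P\subseteq\mathcal P_e$ of exactly $s$ paths that are heavy for $f$.*

Call a pair of paths in $\mathcal P$ *poor* if fewer than $m$ paths of $\mathcal P_f$ meet both. Choose $Q,Q'\in\mathcal P_f$ uniformly and independently. Let $\mathcal U$ be the set of paths in $\mathcal P$ that meet both $Q$ and $Q'$, and let $b$ be the number of poor pairs in $\mathcal U$. Then
$$\mathbb E|\mathcal U|\ \ge\ s\Big(\frac sk\Big)^2=m,\qquad \mathbb E\,b\ \le\ \binom s2\Big(\frac mk\Big)^2<\frac12 .$$
As $|\mathcal U|-b$ is an integer, some choice gives $|\mathcal U|-b\ge m$. We find it by trying all $k^2$ possibilities.

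Delete one path from each poor pair in $\mathcal U$. This leaves $m$ disjoint paths $B_1,\dots,B_m$ with no poor pair among them. Use their vertex sets as hubs.

For each edge $xy$ of $H$, at least $m$ paths of $\mathcal P_f$ meet both $B_x$ and $B_y$. Since $H$ has at most $m$ edges, we can greedily assign a different such path to every edge. Let $W_{xy}$ be a subpath from $B_x$ to $B_y$ of the path assigned to $xy$. These wires are disjoint because the paths in $\mathcal P_f$ are. ∎

## 6. Interpreting Wirings in MSO

**Lemma 6.1.** *For every MSO sentence $\psi$ about graphs there is an MSO sentence $\psi^\circ$ over $\sigma$ with the following property. Given a wiring of $H$ in $G$, one can compute in polynomial time a $\sigma$-structure $\mathfrak B$ with Gaifman graph $G$ such that $\mathfrak B\models\psi^\circ$ if and only if $H\models\psi$.*

*Proof.* Call an edge of $G$ *inner* if its ends lie in the same hub, and a *wire edge* if it lies on a wire. An edge may be both. Define $\mathfrak B$ on $V(G)$ as follows, with $R_1$ and $R_2$ symmetric.

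- $R_1$ consists of the edges that are not wire edges.
- $R_2$ consists of the inner edges and the wire edges.
- $P_1$ is the union of the hubs.
- $P_2$ is chosen so that a wire edge is inner exactly when its ends agree on membership in $P_2$. To obtain it, walk along each wire and switch membership at every edge that is not inner. This is consistent because the wires are disjoint paths.

Any further relations are empty, and constants are interpreted arbitrarily. Every edge lies in $R_1$ or $R_2$, so the Gaifman graph is $G$. The two kinds of edge are defined by
$$\begin{aligned}
\mathrm{wire}(x,y)&:=R_2xy\wedge\neg R_1xy,\\
\mathrm{inner}(x,y)&:=R_2xy\wedge\big(R_1xy\vee(P_2x\leftrightarrow P_2y)\big).
\end{aligned}$$
For a formula $\alpha(x,y)$, its reflexive transitive closure is defined by
$$\alpha^*(x,y):=\forall Z\,\Big(\big(Zx\wedge\forall u\forall v\,(Zu\wedge\alpha(u,v)\to Zv)\big)\to Zy\Big).$$
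On $P_1$, the formula $\mathrm{inner}^*$ defines the equivalence relation whose classes are the hubs.

Every wire has at least one edge, so $\mathrm{end}(x):=\exists^{=1}y\ \mathrm{wire}(x,y)$ defines the ends of the wires. Put
$$\mathrm{adj}(x,y):=\exists u\exists v\,\big(u\ne v\wedge\mathrm{end}(u)\wedge\mathrm{end}(v)\wedge\mathrm{wire}^*(u,v)\wedge\mathrm{inner}^*(x,u)\wedge\mathrm{inner}^*(y,v)\big).$$
This says that some wire has one end in the hub of $x$ and the other in the hub of $y$. Hence the hubs, with adjacency given by $\mathrm{adj}$, form a copy of $H$.

To obtain $\psi^\circ$ from $\psi$, replace equality by $\mathrm{inner}^*$ and adjacency by $\mathrm{adj}$. Restrict element quantifiers to $P_1$, and set quantifiers to subsets of $P_1$ closed under $\mathrm{inner}$, that is, to unions of hubs. The equivalence follows by induction on formulas. ∎

## 7. Putting It All Together

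Both parts of Theorem 1.3 follow from one estimate.

**Lemma 7.1.** *Let $\mathcal C$ be closed under colourings and let $\gamma>0$. Suppose that, given $n$, a member of $\mathcal C$ of tree-width at least $n$ can be computed in time $2^{O(n^\gamma)}$. If $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then $\Sigma_r$-SAT can be solved in time $2^{O(\ell^{5\gamma})}$ for every odd $r$.*

*Proof.* Given $\Phi$, compute the graph $H$ of Lemma 3.1. It has at most $m$ vertices and at most $m$ edges, where $m\geq2$ is a fixed multiple of $\ell$. Compute $\mathfrak A\in\mathcal C$ of tree-width at least $2m^5$. The time taken, and hence the size of $\mathfrak A$, is $2^{O(\ell^{5\gamma})}$.

Theorem 5.2 gives a wiring of $H$ in the Gaifman graph of $\mathfrak A$. Lemma 6.1 turns it into a structure $\mathfrak B$ with the same Gaifman graph, so $\mathfrak B\in\mathcal C$. Moreover,
$$\Phi\text{ is true}\iff H\models\psi_r\iff\mathfrak B\models\psi_r^\circ .$$
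The sentence $\psi_r^\circ$ is fixed. Thus constructing $\mathfrak B$ and evaluating $\psi_r^\circ$ both take time polynomial in $|\mathfrak A|$. ∎

*Proof of Theorem 1.3.* Suppose that the tree-width of $\mathcal C$ is $(\log^c,p)$-unbounded and that $d=\deg p$. Then $\log^c|\mathfrak A_n|<p(n)$, so $\mathfrak A_n$ has size $2^{O(n^{d/c})}$ and can be computed within a bound of the same form. Lemma 7.1 therefore applies with $\gamma=d/c$. Taking $r=1$ proves part 2.

For part 1, take a problem in the polynomial-time hierarchy. For some odd $r$ and some $a$, it reduces in polynomial time to instances of $\Sigma_r$-SAT of size $O(\ell^a)$. Given $\delta>0$, choose $(c,p)$ with $5ad/c\le\delta$. Lemma 7.1 then solves the problem in time $2^{O(\ell^\delta)}$. ∎

**Remark 7.2.** Suppose that the witnesses are only known to be computable in time $2^{n^\epsilon}$, as printed in [Kre12].

- If $\epsilon<1/5$, Lemma 7.1 with $\gamma=\epsilon$ still solves SAT in sub-exponential time. If $\epsilon$ can be taken arbitrarily small, it gives the conclusion of part 1, whatever the degrees of the polynomials.
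- For any $\epsilon$, the witness used in the reduction depends only on $\ell$ and can be hard-wired. So both parts of Theorem 1.3 hold with circuit size in place of running time.

## 8. Conclusion and Further Work

Kreutzer's lower bound follows from Menger's theorem, a greedy choice and an averaging argument. Since $\psi_r^\circ$ uses no edge sets, the bound also holds for MSO with quantification over vertex sets only, evaluated on the same edge-coloured structures.

The exponent 5 comes entirely from Theorem 5.2. It cannot be lowered below 1, because there are tractable classes of logarithmic tree-width [MM03] (see [Kre12, Section 1]). We leave open whether wirings can be computed deterministically in polynomial time at tree-width $m^{1+o(1)}$. This would give part 2 for all $c>d$, and also under the printed time bound for every $\epsilon<1$.

## References

[ABS16] A. Amarilli, P. Bourhis, P. Senellart. Tractable lineages on treelike instances: limits and extensions. PODS 2016. arXiv:1604.02761.

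[AKS03] N. Alon, M. Krivelevich, B. Sudakov. Turán numbers of bipartite graphs and related Ramsey-type questions. *Combin. Probab. Comput.* 12, 2003.

[AST90] N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.

[CC16] C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63, 2016.

[Cou90] B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.

[DJGT99] R. Diestel, T. Jensen, K. Gorbunov, C. Thomassen. Highly connected sets and the excluded grid theorem. *J. Combin. Theory Ser. B* 75, 1999.

[FS11] J. Fox, B. Sudakov. Dependent random choice. *Random Structures Algorithms* 38, 2011.

[GHL+14] R. Ganian, P. Hliněný, A. Langer, J. Obdržálek, P. Rossmanith, S. Sikdar. Lower bounds on the complexity of MSO₁ model-checking. *J. Comput. System Sci.* 80, 2014. arXiv:1109.5804.

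[Haj26] M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755, 2026.

[Kre12] S. Kreutzer. On the parameterized intractability of monadic second-order logic. *Log. Methods Comput. Sci.* 8(1:27), 2012. arXiv:1203.3167.

[KT10a] S. Kreutzer, S. Tazari. On brambles, grid-like minors, and parameterized intractability of monadic second-order logic. SODA 2010. arXiv:0907.3076.

[KT10b] S. Kreutzer, S. Tazari. Lower bounds for the complexity of monadic second-order logic. LICS 2010. arXiv:1001.5019.

[MM03] J. Makowsky, J. Mariño. Tree-width and the monadic quantifier hierarchy. *Theoret. Comput. Sci.* 303, 2003.

[RW12] B. Reed, D. Wood. Polynomial treewidth forces a large grid-like-minor. *European J. Combin.* 33, 2012. arXiv:0809.0724.

[Sto76] L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[Wra76] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.
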